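\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\FO}{{\rm FO}}
\newcommand{\loc}{{\rm local}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainone}{Theorem 1}
\newtheorem*{maintwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Short Proof of the Reduction Theorem]{Modeling Limits in Hereditary
Classes:\\ A Short Proof of the Reduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C13, 03C98, 05C99}
\keywords{Structural limits, modeling, first-order logic, locality,
mass transport}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez reduced the existence of modeling limits in
a hereditary class to two special cases: residual sequences and non-dispersive
sequences. We give a short proof of this reduction, including its $\FO_p$
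version and its mass transport clause. One ultrafilter argument breaks a
sequence into pieces, one computation glues the limits of the pieces, and an
additive invariant takes care of sentences. As an application of the same
lemmas, we show that every residual $\FO$-convergent sequence has a modeling
limit, as these authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Limits of bounded degree graphs \cite{BS} and limits of dense graphs \cite{LS}
are both instances of the structural limits of Ne\v set\v ril and Ossona de
Mendez \cite{CMUC,Memoir}, whose terminology we follow.

Fix a finite or countable relational signature. A {\em modeling} is a structure
$\mathbf A$ whose domain $A$ is a standard Borel space with a probability
measure $\nu_{\mathbf A}$, and in which every first-order definable subset of a
power of $A$ is Borel. Finite structures carry the uniform measure. The
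{\em Stone pairing} $\langle\phi,\mathbf A\rangle$ is the probability that
$\phi$ holds when its free variables are drawn independently from
$\nu_{\mathbf A}$.

For a set $X$ of formulas, a sequence $(\mathbf A_n)$ of finite structures is
{\em $X$-convergent} if $\langle\phi,\mathbf A_n\rangle$ converges for each
$\phi\in X$. A modeling $\mathbf L$ is a {\em modeling $X$-limit} of the
sequence if these limits equal $\langle\phi,\mathbf L\rangle$. We write $\FO_p$
for the formulas with free variables among $x_1,\dots,x_p$, sentences included,
and $\FO_p^\loc$ for those that are local (see Section~\ref{sec:prelim}). The
value $p=\infty$ gives $\FO$ and $\FO^\loc$.

Let $B_r(\mathbf A,v)$ be the ball of radius $r$ around $v$ in the Gaifman
graph of $\mathbf A$. Two opposite behaviors are singled out in \cite{NO}.
\begin{itemize}
\item A sequence $(\mathbf A_n)$ is {\em residual} if
$\max_v\nu_{\mathbf A_n}(B_r(\mathbf A_n,v))\to0$ for every $r$.
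\item A sequence $(\mathbf A_n,\rho_n)$ of rooted structures is
{\em $\rho$-non-dispersive} if
\[
\lim_{r\to\infty}\liminf_{n\to\infty}
\nu_{\mathbf A_n}(B_r(\mathbf A_n,\rho_n))=1.
\]
\end{itemize}
The root is marked by an extra unary symbol and, as in \cite{NO}, a modeling
limit of rooted structures is a rooted modeling $(\mathbf L,\rho)$.

The {\em Strong Finitary Mass Transport Principle} requires of a modeling
$\mathbf A$ that $a\,\nu_{\mathbf A}(X)\le b\,\nu_{\mathbf A}(Y)$ whenever $X$
and $Y$ are Borel sets, each vertex of $X$ has at least $a$ neighbors in $Y$,
and each vertex of $Y$ has at most $b$ neighbors in $X$.

Our purpose is to give a short proof of the main theorem of \cite{NO}.

\begin{theorem}[Ne\v set\v ril and Ossona de Mendez]
\label{thm:main}
Let $1\le p\le\infty$, and let $\mathcal C$ be a class of finite structures
closed under induced substructures. Suppose that
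\begin{enumerate}
\item every residual $\FO_1^\loc$-convergent sequence in $\mathcal C$ has a
modeling $\FO_1^\loc$-limit;
\item every $\rho$-non-dispersive $\FO_p^\loc$-convergent sequence of rooted
members of $\mathcal C$ has a modeling $\FO_p^\loc$-limit.
\end{enumerate}
Then every $\FO_p$-convergent sequence in $\mathcal C$ has a modeling
$\FO_p$-limit. If the limits in {\rm(1)} and {\rm(2)} can be chosen to satisfy
the Strong Finitary Mass Transport Principle, then so can this one.
\end{theorem}

The argument of \cite{NO} (we refer to the arXiv version) breaks the sequence
at one scale at a time, through four lemmas. It treats the residual and
non-dispersive cases by separate chains of lemmas, and leaves the final
assembly to the reader. A finer decomposition, which needs no subsequence, was
later obtained in \cite{Cluster} by means of Fourier analysis. Modeling limits
have also been constructed directly for bounded tree-width \cite{GKM} and for
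monadically stable classes \cite{BNO}, but these constructions do not apply to
an arbitrary hereditary class.

We keep the plan of \cite{NO}, which is to break the sequence and then glue
limits. We also keep three of its devices: multiplying a limit by $[0,1]$,
deleting null components, and exchanging components of a countable elementary
limit. The savings are the following.
\begin{itemize}
\item All scales are broken at once. Along an ultrafilter, the pieces come from
the classes of positive mass of an equivalence relation, so there is no
iteration. The use of ultrafilters in limit theory follows Elek and Szegedy
\cite{ES}, and the decomposition is in the spirit of the
concentration-compactness principle of Lions \cite{Lions}.
\item A single computation both glues the pieces and passes from one variable
to several in the residual piece.
\item The theory of the limit is checked by adding up numbers, so clean
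modelings are not needed.
\end{itemize}
Apart from textbook logic and measure theory, the proof uses only Gaifman's
locality theorem. The application of Theorem~\ref{thm:main} to forests, given
in \cite{NO}, is not revisited here. Instead, our lemmas yield the following.

\begin{theorem}
\label{thm:res}
Every $\FO_1^\loc$-convergent sequence of finite structures has a modeling
$\FO_1^\loc$-limit. Every residual $\FO$-convergent sequence has a modeling
$\FO$-limit.
\end{theorem}

Thus hypothesis (1) is needed only for the mass transport clause. The second
assertion is Conjecture~1 of \cite{NO}. The proof of it proposed in \cite{JSL}
has a gap, and the corrigendum \cite{Corr} lists the conjecture as open.

\section{Preliminaries}
\label{sec:prelim}

The signature is finite until Section~\ref{sec:inf}. Distances, neighbors and
components refer to the Gaifman graph, and $B_r(\mathbf A,\bar v)$ is the union
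of the balls of radius $r$ around the entries of a tuple $\bar v$. A formula
$\phi$ is {\em $r$-local} if $\phi(\bar v)$ always has the same truth value in
$\mathbf A$ and in the induced substructure $\mathbf A[B_r(\mathbf A,\bar v)]$.
It then has this value in every induced substructure containing
$B_r(\mathbf A,\bar v)$. A formula is {\em local} if it is $r$-local for some
$r$. Local formulas are closed under Boolean operations and under quantifiers
restricted to a bounded distance from the free variables. An {\em elementary
limit} of $(\mathbf A_n)$ is a structure each of whose true sentences holds in
$\mathbf A_n$ for all large $n$.

For a local formula $\psi(x)$ and $r\in\bbbn$, the {\em scattering number}
$s_{\psi,r}(\mathbf A)\in\bbbn\cup\{\infty\}$ is the supremum of the sizes of
finite sets of vertices that satisfy $\psi$ and are pairwise at distance
greater than $r$. The condition $s_{\psi,r}\ge k$ is a first-order sentence.

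\begin{theorem}[Gaifman \cite{Gaifman}]
\label{thm:gaifman}
Every formula $\phi$ is equivalent to a Boolean combination of sentences
$s_{\psi,r}\ge k$ and of local formulas whose free variables are among those
of $\phi$.
\end{theorem}

So structures with the same scattering numbers are elementarily equivalent.
Note that scattering numbers are additive over arbitrary disjoint unions.

We need two easy lemmas. The first is a standard form of the Feferman--Vaught
theorem \cite{FV}.

\begin{lemma}
\label{lem:split}
Let $\phi$ be $r$-local, with its free variables partitioned into blocks
$\bar x_1,\dots,\bar x_m$. There is a finite disjunction
$\bigvee_a\bigwedge_{b=1}^m\phi_{a,b}(\bar x_b)$, with mutually exclusive terms
and local $\phi_{a,b}$, that agrees with $\phi$ on all tuples whose blocks are
pairwise at distance greater than $2r+1$.
\end{lemma}
\begin{proof}
For such a tuple $\bar v$, the structure induced on $B_r(\mathbf A,\bar v)$ is
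the disjoint union of those induced on the sets $B_r(\mathbf A,\bar v_b)$. Let
$k$ be the quantifier rank of $\phi$. Ehrenfeucht--Fra\"\i ss\'e strategies on
the summands combine to a strategy on the union, so the rank $k$ types of the
$\bar v_b$ in their summands determine whether $\phi(\bar v)$ holds. There are
finitely many such types, each expressed by a local formula. Take one term for
each list of types that makes $\phi$ true.
\end{proof}

\begin{lemma}
\label{lem:borel}
Let $\mathbf L$ be a structure on a standard Borel space, partitioned into
unions of components, called {\em sheets}. Suppose that, for each local
formula, the tuples that satisfy it and lie in a single sheet form a Borel set.
Then all definable sets of $\mathbf L$ are Borel.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gaifman} it suffices to treat a local formula
$\phi(x_1,\dots,x_q)$. The hypothesis, applied to a tautology, shows that lying
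in the same sheet is a Borel relation. So $L^q$ splits into finitely many Borel
sets according to which coordinates share a sheet. On each of them,
Lemma~\ref{lem:split} writes $\phi$ as a Boolean combination of local formulas,
each having its arguments in a single sheet.
\end{proof}

From now on $(\mathbf A_n)$ is a sequence of finite structures,
$\nu_n=\nu_{\mathbf A_n}$, and $B_r(v)$ stands for $B_r(\mathbf A_n,v)$. The
next notion is a weak form of the clusters of \cite{Cluster}.

\begin{definition}
A {\em piece} of {\em weight} $\alpha>0$ is a sequence of sets
$V_n\subseteq A_n$ such that, for every $r\ge0$,
\[
\nu_n(\{v: B_r(v)\subseteq V_n\})\longrightarrow\alpha .
\]
\end{definition}

Taking $r=0$ gives $\nu_n(V_n)\to\alpha$; we ignore the finitely many $n$ for
which $V_n$ is empty. A uniform vertex $v$ of $V_n$ satisfies
$B_r(v)\subseteq V_n$ with probability tending to $1$. Hence, if $\mathbf K$ is
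a modeling $\FO_q^\loc$-limit of $(\mathbf A_n[V_n])$ and
$\phi\in\FO_q^\loc$, then
\begin{equation}
\label{eq:piece}
\Pr_{\bar v\in V_n^q}\bigl[\mathbf A_n\models\phi(\bar v)\bigr]
\longrightarrow\langle\phi,\mathbf K\rangle. \tag{P}
\end{equation}

\section{Residual Sequences}
\label{sec:residual}

\begin{definition}
A piece $(V_n)$ is {\em residual} if
$\max_{v\in A_n}\nu_n(B_r(v)\cap V_n)\to0$ for every $r$.
\end{definition}

In this case $(\mathbf A_n[V_n])$ is a residual sequence, since passing to an
induced substructure does not decrease distances.

\begin{lemma}
\label{lem:res}
Let $(V_n)$ be a residual piece, let $\mathbf M$ be an elementary limit of
$(\mathbf A_n)$, and let $\mathbf K$ be a modeling $\FO_1^\loc$-limit of
$(\mathbf A_n[V_n])$. Then $\mathbf K$ has a Borel union of components
$\mathbf K^\circ$, of measure $1$, such that $s_{\psi,r}(\mathbf K^\circ)=0$
whenever $s_{\psi,r}(\mathbf M)<\infty$.
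\end{lemma}
\begin{proof}
Suppose $s_{\psi,r}(\mathbf M)=k<\infty$. For large $n$ we have
$s_{\psi,r}(\mathbf A_n)=k$, so $k$ balls of radius $r$ cover the vertices of
$\mathbf A_n$ that satisfy $\psi$. Let $\psi_d(x)$ be the local formula ``some
vertex within distance $d$ of $x$ satisfies $\psi$''. Its solutions in
$\mathbf A_n$ are covered by $k$ balls of radius $r+d$. As the piece is
residual, \eqref{eq:piece} gives $\langle\psi_d,\mathbf K\rangle=0$ for all
$d$. So the components of $\mathbf K$ in which $\psi$ has a solution form a
Borel null set. Delete them, for each of the countably many such $\psi$.
\end{proof}

\section{Non-dispersive Sequences}

\begin{definition}
A piece $(V_n)$ of weight $\alpha$ is {\em centered} at $(\rho_n)$ if, for each
$r$, we have $B_r(\rho_n)\subseteq V_n$ for all large $n$, and if
$\lim_r\liminf_n\nu_n(B_r(\rho_n))=\alpha$.
\end{definition}

In this case $(\mathbf A_n[V_n],\rho_n)$ is a $\rho$-non-dispersive sequence.

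\begin{lemma}
\label{lem:nondisp}
Let $(V_n)$ be a piece centered at $(\rho_n)$, let $(\mathbf M,\varrho)$ be an
elementary limit of $(\mathbf A_n,\rho_n)$, and let $(\mathbf K,\rho)$ be a
modeling $\FO_1^\loc$-limit of $(\mathbf A_n[V_n],\rho_n)$. Then the component
$\mathbf K^\circ$ of $\rho$ in $\mathbf K$ is Borel, has measure $1$, and has
the same scattering numbers as the component of $\varrho$ in $\mathbf M$.
\end{lemma}
\begin{proof}
The set $K^\circ$ is a countable union of balls, hence Borel. Let $\theta$ be a
local formula with $\mathbf M\models\theta(\varrho)$. For large $n$,
$\theta(\rho_n)$ holds in $\mathbf A_n$, hence in $\mathbf A_n[V_n]$. Consider
the local formula ``within distance $d$ of $x$ there is a root, and it
satisfies $\theta$''. Its Stone pairing with $(\mathbf K,\rho)$ is
$\lim_n\nu_n(B_d(\rho_n))/\nu_n(V_n)$, which tends to $1$ as $d\to\infty$. So
$\mathbf K^\circ$ has measure $1$ and $\mathbf K\models\theta(\rho)$.

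Applying this to negations too, we see that $\rho$ and $\varrho$ satisfy the
same local formulas. Finally, the component of a vertex $x$ has
$s_{\psi,r}\ge k$ if and only if, for some $d$, the following local formula
holds: ``within distance $d$ of $x$ there are $k$ vertices that satisfy $\psi$
and are pairwise at distance greater than $r$''.
\end{proof}

\section{Breaking}

\begin{lemma}
\label{lem:break}
After passing to a subsequence, $(\mathbf A_n)$ has pairwise disjoint pieces
$(V_{i,n})_n$, indexed by $i\in J\subseteq\{0,1,2,\dots\}$, whose weights
$\alpha_i$ sum to $1$. The piece of index $0$, if present, is residual, and all
the others are centered.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter on $\bbbn$. In this proof, $\lim$ is the limit
along the ultrafilter, and ``for most $n$'' means for all $n$ in one of its
members.

Call two sequences of vertices $u_n,v_n\in A_n$ {\em close} if
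$\lim\dist(u_n,v_n)<\infty$. This is an equivalence relation, and the
{\em mass}
\[
\sup_r\ \lim\nu_n(B_r(v_n))
\]
of $(v_n)$ depends only on its class. Balls of a fixed radius around sequences
that are not close are disjoint for most $n$. So the masses of the classes sum
to at most $1$, and only countably many are positive. Choose representatives
$(\rho_{i,n})_n$, $i\in I\subseteq\{1,2,\dots\}$, of the classes of positive
mass. Let $\alpha_i$ be their masses, and put
$\alpha_0=1-\sum_{i\in I}\alpha_i$.

For each $k\ge1$, the following holds for most $n$:
\begin{itemize}
\item[$(*)$] the balls $B_{2k}(\rho_{i,n})$, for $i\in I$ with $i\le k$, are
pairwise disjoint and have measure at most $\alpha_i+1/k^2$, respectively.
\end{itemize}
Let $k_n$ be the largest $k\le n$ for which $(*)$ holds, or $0$ if there is
none. Then $\lim k_n=\infty$. For $i\in I$, put $V_{i,n}=B_{k_n}(\rho_{i,n})$
if $i\le k_n$, and $V_{i,n}=\emptyset$ otherwise. Let $V_{0,n}$ be the set of
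the remaining vertices. Fix $r$, and write
$W_{i,n}=\{v:B_r(v)\subseteq V_{i,n}\}$.

Let $i\in I$. For each $t$ and most $n$ we have
$B_t(\rho_{i,n})\subseteq W_{i,n}\subseteq V_{i,n}$ and
$\nu_n(V_{i,n})\le\alpha_i+1/k_n^2$. Hence
$\lim\nu_n(W_{i,n})=\lim\nu_n(V_{i,n})=\alpha_i$.

By disjointness, it follows that $\lim\nu_n(V_{0,n})\le\alpha_0$. On the other
hand, if $k_n>r$ then $W_{0,n}$ contains every vertex outside the balls in
$(*)$ for $k=k_n$, so $\nu_n(W_{0,n})\ge\alpha_0-1/k_n$. Hence
$\lim\nu_n(W_{0,n})=\alpha_0$.

Next, let $v_n$ maximize $\nu_n(B_r(v_n)\cap V_{0,n})$. If $(v_n)$ is close to
some $(\rho_{i,n})$, then $B_r(v_n)\subseteq V_{i,n}$ for most $n$. Otherwise
$(v_n)$ has mass $0$. In both cases $\lim\nu_n(B_r(v_n)\cap V_{0,n})=0$.

As $r$, $t$ and $i$ vary, these facts involve the limits of countably many
numerical sequences, among them $(k_n)$. Pass to a subsequence along which all
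of these are ordinary limits. Take $J=I\cup\{0\}$ if $\alpha_0>0$, and $J=I$
otherwise.
\end{proof}

\section{Gluing}
\label{sec:glue}

Take pieces as in Lemma~\ref{lem:break}, and put $I=J\setminus\{0\}$. Suppose
that $\mathbf K_i$ is a modeling $\FO_p^\loc$-limit of
$(\mathbf A_n[V_{i,n}])$ for each $i\in I$, and that $\mathbf K_0$ is a
modeling $\FO_1^\loc$-limit of $(\mathbf A_n[V_{0,n}])$. Here and below, terms
of index $0$ are omitted if $0\notin J$. Let $\mathbf K_i^\circ$ be a Borel
union of components of $\mathbf K_i$ of measure $1$, and let $\mathbf N$ be a
countable, possibly empty, structure. Form the disjoint union
\[
\mathbf L=(\mathbf K_0^\circ\times[0,1])\ \sqcup\
\bigsqcup_{i\in I}\mathbf K_i^\circ\ \sqcup\ \mathbf N,
\]
where $\mathbf K_0^\circ\times[0,1]$ consists of disjoint copies
$\mathbf K_0^\circ\times\{t\}$ of $\mathbf K_0^\circ$ and has the product Borel
structure. Give the part of index $0$ the measure
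$\alpha_0\,\nu_{\mathbf K_0}\otimes{\rm d}t$, the part of index $i\in I$ the
measure $\alpha_i\nu_{\mathbf K_i}$, and $\mathbf N$ measure zero.

\begin{lemma}
\label{lem:glue}
The structure $\mathbf L$ is a modeling $\FO_p^\loc$-limit of $(\mathbf A_n)$.
If every $\mathbf K_i$ satisfies the Strong Finitary Mass Transport Principle,
then so does $\mathbf L$.
\end{lemma}
\begin{proof}
Take as sheets the copies $\mathbf K_0^\circ\times\{t\}$, the
$\mathbf K_i^\circ$ for $i\in I$, and $\mathbf N$. A local formula with its
arguments in one sheet is evaluated as in the corresponding $\mathbf K_i$, or
in $\mathbf N$. So $\mathbf L$ is a modeling by Lemma~\ref{lem:borel}.

If Borel sets $X,Y$ satisfy the degree conditions of the transport principle,
then so do their traces on each sheet. Apply the principle in the corresponding
$\mathbf K_i$, integrate over $t$ when $i=0$, and sum with the weights
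$\alpha_i$. This gives $a\,\nu_{\mathbf L}(X)\le b\,\nu_{\mathbf L}(Y)$.

Now let $\phi(x_1,\dots,x_q)$ be $r$-local, with $q\le p$. For
$f:\{1,\dots,q\}\to J$, let $E_f$ be the event that each $x_j$ falls in the
part of index $f(j)$; in $\mathbf A_n$ this part is $V_{f(j),n}$. These events
are disjoint. The probability of $E_f$ is $\alpha_f=\prod_j\alpha_{f(j)}$ in
$\mathbf L$, and it tends to $\alpha_f$ in $\mathbf A_n$. Since
$\sum_f\alpha_f=1$, for each $\epsilon>0$ finitely many of the events have
total probability above $1-\epsilon$, both in $\mathbf L$ and in $\mathbf A_n$
for large $n$. So it suffices to compare the probabilities of $\phi$
conditioned on a fixed $E_f$. Under this conditioning the variables remain
independent.

Put the variables with a common value $f(j)\in I$ into one block, and make each
variable with $f(j)=0$ a block by itself. In $\mathbf L$, distinct blocks
almost surely lie in distinct sheets. In $\mathbf A_n$, they are at distance
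greater than $2r+1$ with probability tending to $1$. Indeed, for blocks of
different indices this holds because the pieces are disjoint and
$B_{2r+1}(x_j)\subseteq V_{f(j),n}$ with probability tending to $1$. For two
blocks of index $0$ it holds because that piece is residual.

We may therefore replace $\phi$ by the disjunction of Lemma~\ref{lem:split}. By
independence, its conditional probability in $\mathbf L$ is
\[
\sum_a\prod_b\langle\phi_{a,b},\mathbf K_{i(b)}\rangle,
\]
where $i(b)$ is the index of block $b$. Blocks of index $0$ have one variable,
so \eqref{eq:piece} applies to every factor. Hence the conditional probability
in $\mathbf A_n$ tends to the same number.
\end{proof}

It remains to choose the $\mathbf K_i^\circ$ and $\mathbf N$ so that
$\mathbf L$ satisfies the right sentences.

\begin{mainone}[restated]
Under hypotheses {\rm(1)} and {\rm(2)}, every $\FO_p$-convergent sequence
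$(\mathbf A_n)$ in $\mathcal C$ has a modeling $\FO_p$-limit. The Strong
Finitary Mass Transport Principle passes from the hypotheses to the conclusion.
\end{mainone}
\begin{proof}
A limit of a subsequence is a limit of the whole sequence, so we may extract
subsequences freely. Take the pieces of Lemma~\ref{lem:break}, with centers
$(\rho_{i,n})$ for $i\in I$. By a diagonal argument, assume that each sequence
$(\mathbf A_n[V_{i,n}])$, rooted at $\rho_{i,n}$ if $i\in I$, is
$\FO$-convergent. As $\mathcal C$ is hereditary, (1) and (2) provide the limits
$\mathbf K_i$.

Assume likewise that every sentence about
$(\mathbf A_n,(\rho_{i,n})_{i\in I})$ has an eventually constant truth value.
By the compactness and L\"owenheim--Skolem theorems, these structures have a
countable elementary limit $(\mathbf M,(\varrho_i)_{i\in I})$. The pieces are
disjoint, so $\dist(\rho_{i,n},\rho_{j,n})\to\infty$ for $i\ne j$. Hence the
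$\varrho_i$ lie in distinct components $\mathbf M_i$ of $\mathbf M$. Let
$\mathbf N$ be the union of the other components.

Take $\mathbf K_0^\circ$ from Lemma~\ref{lem:res} and the other
$\mathbf K_i^\circ$ from Lemma~\ref{lem:nondisp}. Forget the roots and form
$\mathbf L$. For every scattering number $s$, Lemma~\ref{lem:nondisp} gives
\[
s(\mathbf L)=s(\mathbf K_0^\circ\times[0,1])
+\sum_{i\in I}s(\mathbf M_i)+s(\mathbf N)
=s(\mathbf K_0^\circ\times[0,1])+s(\mathbf M).
\]
By Lemma~\ref{lem:res}, the first term vanishes unless $s(\mathbf M)=\infty$.
So $s(\mathbf L)=s(\mathbf M)$, and $\mathbf L$ is an elementary limit of
$(\mathbf A_n)$.

By Theorem~\ref{thm:gaifman}, each $\phi\in\FO_p$ is therefore equivalent, in
$\mathbf L$ and in $\mathbf A_n$ for all large $n$, to one and the same formula
of $\FO_p^\loc$. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{Infinite Signatures}
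\label{sec:inf}

The arguments of \cite{NO}, like those above, treat $\dist(x,y)\le d$ as a
formula. This is not possible for a general signature $\{R_1,R_2,\dots\}$, but
Theorem~\ref{thm:main} still holds, as we now show.

Let $\dist_k\ge\dist$ be the distance in the reduct to $R_1,\dots,R_k$. Any
given formula uses only these symbols, for some $k$. If it is $r$-local, then
it is $r$-local in the reduct, as one sees by emptying the other relations. We
apply Theorem~\ref{thm:gaifman} and Lemma~\ref{lem:split} in that reduct.
Accordingly, scattering numbers are now taken with respect to every $\dist_k$.
They are still additive, and they still determine the theory.

Lemmas~\ref{lem:borel}, \ref{lem:break} and~\ref{lem:glue} do not need $\dist$
to be definable, so they hold as stated. Take $\mathbf K_i^\circ=\mathbf K_i$
and $\mathbf N$ empty. These lemmas then show that, under (1) and (2),
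{\em every} $\FO_1^\loc$-convergent sequence in $\mathcal C$ has a modeling
$\FO_1^\loc$-limit, which satisfies the transport principle if this is assumed
in (1) and (2).

Now give each edge of the Gaifman graph length $k$, where $k$ is least such
that the edge arises from $R_k$. The resulting distance $\dist^*$ has the same
components as $\dist$ and satisfies $\dist\le\dist^*\le k\cdot\dist_k$.
Moreover, $\dist^*(x,y)\le d$ is a local formula. Use $\dist^*$ for the balls
in the definitions of residual sequences, $\rho$-non-dispersive sequences and
pieces, and in the phrase ``within distance $d$''. Hypothesis (1) remains true
by the previous paragraph. Hypothesis (2) remains true because smaller balls
make $\rho$-non-dispersiveness a stronger condition. The proofs of
\eqref{eq:piece} and of Sections~\ref{sec:residual}--\ref{sec:glue} now apply.
The only change is that a radius is multiplied by $k$ whenever a
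$\dist_k$-ball has to be included in a $\dist^*$-ball.

\section{Limit of Residual Sequences}

We use the following fact \cite[Theorem~9.1.5]{Bog}: if $\tau:T\to S$ is a
Borel surjection between standard Borel spaces, then every Borel probability
measure on $S$ is the image under $\tau$ of one on $T$. The idea of lifting a
measure on types in this way, and placing it on one vertex of each of many
countable models, comes from the treatment of monadically stable theories in
\cite{BNO}. For local formulas a disjoint union of the models suffices, so no
stability is needed.

\begin{maintwo}[restated]
Every $\FO_1^\loc$-convergent sequence has a modeling $\FO_1^\loc$-limit, and
every residual $\FO$-convergent sequence has a modeling $\FO$-limit.
\end{maintwo}
\begin{proof}
Let $(\mathbf A_n)$ be $\FO_1^\loc$-convergent, and let $S$ be the Stone space
of the countable Boolean algebra $\FO_1^\loc$. The map
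$\psi\mapsto\lim_n\langle\psi,\mathbf A_n\rangle$ is finitely additive on the
clopen subsets of the compact space $S$. It therefore extends to a Borel
probability measure $\mu$.

Let $T$ be the standard Borel space of all structures with domain
$\{0,1,2,\dots\}$. By induction on $\phi$, each set
$\{\mathbf B\in T:\mathbf B\models\phi(\bar v)\}$ is Borel. So the map
$\tau:T\to S$ that sends $\mathbf B$ to the set of local formulas satisfied by
its vertex $0$ is Borel. It is also onto. Indeed, each point of $S$ is realized
in a countable structure, which can be made infinite by adding isolated
vertices. Choose a probability measure $P$ on $T$ with image $\mu$.

Let $\mathbf K$ be the disjoint union of all the structures in $T$, with domain
$T\times\{0,1,2,\dots\}$ and measure $P\otimes\delta_0$. It is a modeling by
Lemma~\ref{lem:borel}, the sheets being the structures $\mathbf B\in T$. For
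$\psi\in\FO_1^\loc$ we have
\[
\langle\psi,\mathbf K\rangle
=P(\{\mathbf B:\mathbf B\models\psi(0)\})
=\lim_n\langle\psi,\mathbf A_n\rangle .
\]
This proves the first assertion.

If $(\mathbf A_n)$ is residual and $\FO$-convergent, then $V_{0,n}=A_n$ is a
residual piece of weight $1$, for $\dist^*$ as well as for $\dist$. The proof
of Theorem~\ref{thm:main} applies with $p=\infty$, $J=\{0\}$ and
$\mathbf K_0=\mathbf K$.
\end{proof}

\section{Conclusion}

By Theorems~\ref{thm:main} and~\ref{thm:res}, a hereditary class admits
modeling limits as soon as its $\rho$-non-dispersive sequences have modeling
local limits. The limits built in Theorem~\ref{thm:res} put all their measure
on at most one vertex per component, so in general they fail the Strong
Finitary Mass Transport Principle. We do not know whether every residual
$\FO$-convergent sequence has a modeling limit that satisfies it.

\begin{thebibliography}{99}

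\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional
limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001),
no.~23.

\bibitem{Bog} V.~I. Bogachev, \emph{Measure theory}, vol.~II, Springer, 2007.

\bibitem{BNO} S.~Braunfeld, J.~Ne\v set\v ril, and P.~Ossona de Mendez,
\emph{Modeling FO-limits for monadically stable sequences}, arXiv:2508.08960.

\bibitem{ES} G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the
theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{FV} S.~Feferman and R.~L. Vaught, \emph{The first order properties of
products of algebraic systems}, Fund. Math. \textbf{47} (1959), 57--103.

\bibitem{Gaifman} H.~Gaifman, \emph{On local and non-local properties},
Proceedings of the Herbrand Symposium, North-Holland, 1982, pp.~105--135.

\bibitem{GKM} A.~Grzesik, D.~Kr\'al', and S.~Mohr, \emph{Strong modeling limits
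of graphs with bounded tree-width}, arXiv:2103.10354.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in
the calculus of variations. The locally compact case, part 1}, Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph
sequences}, J. Combin. Theory Ser.~B \textbf{96} (2006), 933--957.

\bibitem{CMUC} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{A model theory
approach to structural limits}, Comment. Math. Univ. Carolin. \textbf{53}
(2012), 581--603.

\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Modeling limits
in hereditary classes: reduction and application to trees}, Electron. J.
Combin. \textbf{23} (2016), no.~2, P2.52; arXiv:1312.0441.

\bibitem{Cluster} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Cluster
analysis of local convergent sequences of structures}, arXiv:1510.07788.

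\bibitem{Memoir} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{A unified
approach to structural limits and limits of graphs with bounded tree-depth},
Mem. Amer. Math. Soc. \textbf{263} (2020), no.~1272.

\bibitem{JSL} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Existence of
modeling limits for sequences of sparse structures}, J. Symb. Log. \textbf{84}
(2019), 452--472 (retracted).

\bibitem{Corr} Corrigendum to \cite{JSL}, J. Symb. Log., published online.

\end{thebibliography}

\end{document}
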